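\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EEE}{\mathcal{E}}
\newcommand{\FFF}{\mathcal{F}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}

\title{The limit experiment of randomly thinned GARCH:\\
a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The main limit theorem of Buchmann and M\"uller (2012) states that randomly
thinned GARCH with unobserved volatility converges in Le Cam's distance to
MCOGARCH, a time-changed version of COGARCH. This theorem cannot be proved as
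stated, because it is false. We give a counterexample with two parameter
points. We also show that, on the full parameter space, there is no strong
limit at all unless the limiting innovations vanish. The correct limit is
COGARCH itself. Under the original hypotheses, the convergence is weak. It is
strong if the innovations have a density and the mean reversion parameter is
bounded, and neither condition can be dropped. The proofs are short because
the volatility is written as a function of the observed jumps rather than of
the innovations. The convergence to COGARCH for observed volatility is correct
as published, and we include a brief proof of it.
\end{abstract}

\section{Introduction}

The GARCH model of Engle \cite{En} and Bollerslev \cite{Bo} is a standard
description of financial returns in discrete time. It has two well-known
counterparts in continuous time: the diffusion limit of Nelson \cite{Ne}, and
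the COGARCH process of Kl\"uppelberg \emph{et al.}~\cite{KLM}. Kallsen and
Vesenmayer \cite{KV} and Maller \emph{et al.}~\cite{MMS} obtained the latter
as a functional limit of GARCH.

A functional limit theorem does not by itself allow statistical procedures to
be transferred between two models. For that, the experiments must converge in
the sense of Le Cam \cite{LC}. Wang \cite{Wa} proved that this fails for
Nelson's limit. Maller \emph{et al.}~\cite[Section 4]{MMS} conjectured that it
holds for COGARCH.

Buchmann and M\"uller \cite{BM} studied the question for randomly thinned
innovations, which lead to a compound Poisson driving process. For observed
volatility, they obtained COGARCH as the generic limit. For unobserved
volatility, their Theorems 2.1 and 2.2 assert strong convergence to a
different experiment, MCOGARCH. We show that these two theorems are false, and
we prove corrected versions with COGARCH as the limit. For this approximation
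scheme, the outcome therefore agrees with the conjecture in \cite{MMS}. We
know of no earlier correction or alternative proof.

Our argument rests on one observation. As a function of the squared
\emph{observed} jumps, the volatility is affine with non-negative
coefficients. Rounding the jump times to a grid multiplies each coefficient by
a factor close to one. Hence it does the same to the volatility, however large
the jumps are. With this observation, one page replaces the time changes,
moment recursions and smoothing of densities in \cite[Sections 4 and 5]{BM}.

Several ingredients are borrowed. The affine formula is a version of the
familiar ARCH($\infty$) expansion \cite{Bo}; see also \cite[(3.4)]{MMS}.
Moving jumps to a grid is the approximation scheme of \cite{MMS}. The idea of
randomizing the grid and comparing the result with a Poisson measure is from
\cite[Section 4]{BM}, which draws on Reiss \cite{Re}; we prove the estimate
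that we need. No result of \cite{BM} is assumed.

Section \ref{main} defines the experiments and states the results, and
Section \ref{concl} draws conclusions. The two limit theorems are proved in
Sections \ref{pf1} and \ref{pf2}, and the counterexamples in Section
\ref{pf3}. Section \ref{pf4} treats observed volatility. The Appendix lists
the facts on deficiency that we use.

\section{Main results}\label{main}

\subsection{The experiments in discrete and continuous time}

We write $\ell$ for Lebesgue measure, $\varepsilon_x$ for a Dirac measure, and
$\|P-P'\|=\sup_A|P(A)-P'(A)|$. Let $p_n\in(0,1)$, and let $Q_n,Q$ be
probability measures on $\RR$. Unless stated otherwise, we assume that
\begin{equation}\label{ass}
np_n\to\gamma\in(0,\infty),\qquad \|Q_n-Q\|\to0 .
\end{equation}
The innovations are $Z_{n,k}=B_{n,k}\zeta_{n,k}$, $1\le k\le n$, where the
$B_{n,k}$ are Bernoulli$(p_n)$, the $\zeta_{n,k}$ have law $Q_n$, and all are
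independent. An index $k$ is \emph{active} if $B_{n,k}=1$.

The parameter is $\theta=(h_0,\beta,\alpha,\lambda)\in\Theta\subseteq
[0,\infty)^4$. A parametrization is a sequence of maps
$H_n=(h_{0,n},\beta_n,\alpha_n,\lambda_n):\Theta\to[0,\infty)^4$. Thinned
GARCH starts from $G_n(0)=0$, $h_n(0)=h_{0,n}$ and satisfies
\begin{equation}\label{garch}
\begin{split}
G_n(k)&=G_n(k-1)+h_n(k-1)^{1/2}Z_{n,k},\\
h_n(k)&=\beta_n+\alpha_nh_n(k-1)+\lambda_n\bigl(G_n(k)-G_n(k-1)\bigr)^2 .
\end{split}
\end{equation}
Put $b_\alpha(\tau)=\int_0^\tau\e^{-\alpha s}\dd s$. The three
parametrizations considered in \cite{BM} are
\begin{align*}
H_n^{(0)}(\theta)&=\bigl(h_0\e^{-\alpha/n}+\beta b_\alpha(1/n),\
 \beta b_\alpha(1/n),\ \e^{-\alpha/n},\ \lambda\e^{-\alpha/n}\bigr),\\
H_n^{\rm(KV)}(\theta)&=\bigl(h_0,\ \beta/n,\ \e^{-\alpha/n},\ \lambda\bigr),\\
H_n^{\rm(M)}(\theta)&=\bigl(h_0,\ \beta/n,\ \e^{-\alpha/n},\
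 \lambda\e^{-\alpha/n}\bigr).
\end{align*}

Let $N$ be a Poisson measure on $[0,1]\times\RR$ with intensity
$\gamma\ell\otimes Q$. Denote its points by $(t_l,Z_l)$, where
$0<t_1<\dots<t_m<1$. COGARCH is the pair $(G,h)$ defined by
\begin{equation}\label{cog}
\begin{split}
G(\tau)&=\sum_{t_l\le\tau}X_l,\qquad X_l=h(t_l-)^{1/2}Z_l,\\
h(\tau)&=h_0+\int_0^\tau(\beta-\alpha h(s))\dd s+\lambda\sum_{t_l\le\tau}X_l^2 .
\end{split}
\end{equation}
MCOGARCH $(\widehat G,\hat h)$ is obtained by replacing $\mathrm ds$ with
$\mathrm dT(s)$. The clock $T$ interpolates linearly between $T(0)=0$ and
$T(t_l)=l/m$, and keeps its last slope after $t_m$. If $m=0$, then $T(s)=s$.

The volatility equations are linear, so they can be solved at once. With
$t=(t_j)$ and $X=(X_j)$, we have $h(t_l-)=v_l(\theta,t,X)$, where
\begin{equation}\label{v}
v_l(\theta,t,x)=h_0\e^{-\alpha t_l}+\beta b_\alpha(t_l)
 +\lambda\sum_{j<l}\e^{-\alpha(t_l-t_j)}x_j^2 .
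\end{equation}
Likewise, if $G_n$ has increments $x_1,\dots,x_m$ at its active indices
$k_1<\dots<k_m$, then
\begin{equation}\label{w}
h_n(k_l-1)=h_{0,n}\alpha_n^{k_l-1}+\beta_n\sum_{i=0}^{k_l-2}\alpha_n^i
 +\lambda_n\sum_{j<l}\alpha_n^{k_l-k_j-1}x_j^2 .
\end{equation}
For $H_n^{(0)}$, this equals $v_l(\theta,(k_j/n)_j,x)$. Thus the three models
use the same formula \eqref{v}: COGARCH at the times $t_j$, GARCH at the times
$k_j/n$, and MCOGARCH at the times $j/m$.

\subsection{The limit experiment (incomplete observations)}

Let $\EEE_{n,H_n}(\Theta)$, $\EEE(\Theta)$ and $\widehat\EEE(\Theta)$ be the
experiments of observing $G_n$, $G$ and $\widehat G$, respectively. We omit
$\Theta$ when it equals $[0,\infty)^4$.

Let $U_1,\dots,U_n$ be uniform on $(0,1)$, independent of each other and of
the innovations. Let $\widetilde G_n$ be the step function that starts at zero
and makes the $k$th increment of $G_n$ at time $(k-U_k)/n$. This randomization
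does not involve $\theta$, and $G_n(k)=\widetilde G_n(k/n)$. Hence observing
$\widetilde G_n$ is equivalent to observing $G_n$.

\begin{theorem}\label{strong}
Assume \eqref{ass}, $Q\ll\ell$, and one of the following:
\begin{itemize}
\item[\rm(a)] $H_n=H_n^{(0)}$, and $\alpha$ is bounded on $\Theta$;
\item[\rm(b)] $\Theta$ has compact closure in $(0,\infty)\times[0,\infty)^3$,
and $(h_{0,n},\,n\beta_n,\,n(1-\alpha_n),\,\lambda_n)\to\theta$ uniformly on
$\Theta$.
\end{itemize}
Then
\begin{equation}\label{tv}
\sup_{\theta\in\Theta}\|\LLL_\theta(\widetilde G_n)-\LLL_\theta(G)\|\to0 .
\end{equation}
In particular, $\EEE_{n,H_n}(\Theta)$ converges strongly to $\EEE(\Theta)$.
Moreover, if $G_n^{(0)}$ denotes GARCH under $H_n^{(0)}$, then
\begin{equation}\label{tv0}
\sup_{\theta\in\Theta}\|\LLL_\theta(G_n)-\LLL_\theta(G_n^{(0)})\|\to0 .
\end{equation}
\end{theorem}

The next result has exactly the hypotheses of \cite[Theorem 2.1]{BM}. In
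particular, $Q$ is arbitrary and the parameter space is $[0,\infty)^4$.

\begin{theorem}\label{weak}
Under \eqref{ass}, $\EEE_{n,H_n^{(0)}}$ converges weakly to $\EEE$.
\end{theorem}

\begin{remark}
In case (a), the parameters $h_0,\beta,\lambda$ are unrestricted. Case (b)
covers $H_n^{\rm(KV)}$ and $H_n^{\rm(M)}$, and it replaces
\cite[Theorem 2.2]{BM}, one of whose conclusions is \eqref{tv0}. As printed,
condition (2.14) of that theorem only bounds $|n\beta_n-\beta|$ and
$|n(1-\alpha_n)-\alpha|$ by a constant $C$. This admits
$H_n(\theta)=H_n^{(0)}(h_0,\beta+1,\alpha,\lambda)$. By case (a), the limit law
then has $\beta+1$ in place of $\beta$, so \eqref{tv0} fails. Once $C$ is
replaced by $C/n$, or by any null sequence, the hypotheses of that theorem
imply (b).
\end{remark}

\subsection{GARCH vs.\ MCOGARCH (incomplete observations)}

According to \cite[Theorem 2.1]{BM}, \eqref{ass} implies
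$\Delta(\EEE_{n,H_n^{(0)}},\widehat\EEE)\to0$. Part (i) below refutes this,
and also the convergence to $\widehat\EEE(\Theta)$ in \cite[Theorem 2.2]{BM}.
Parts (ii) and (iii) show that changing the limit is not enough to repair the
statement: neither the bound on $\alpha$ nor the density can be removed from
Theorem \ref{strong}.

\begin{theorem}\label{neg}
Assume \eqref{ass}, with any $\gamma>0$.
\begin{itemize}
\item[\rm(i)] If $Q_n=Q$ is uniform on $[1,2]$ and
$\Theta=\{(1,0,0,0),(1,0,\log4,0)\}$, then
\[
\liminf_{n\to\infty}\delta\bigl(\EEE_{n,H_n^{(0)}}(\Theta),
\widehat\EEE(\Theta)\bigr)\ge\frac{\gamma\e^{-\gamma}}2
\Bigl(\frac1{\log2}-1\Bigr)>0 .
\]
\item[\rm(ii)] If $Q\ne\varepsilon_0$, then $\EEE_{n,H_n^{(0)}}$ does not
converge strongly to any experiment.
\item[\rm(iii)] If $Q=\varepsilon_1$, the same holds for its restriction to
the compact set $[1,2]\times\{0\}\times[0,1]\times\{0\}$.
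\end{itemize}
\end{theorem}

\begin{remark}
The error is in \cite[Section 4.3]{BM}. There, the clock $T$ is claimed to
carry the randomized jump times to the original grid times. In fact it sends
the $l$th of $m$ jump times to $l/m$, whereas the grid time is $k_l/n$. The
comparison of $\EEE$ with $\widehat\EEE$ in \cite[Theorem 2.3]{BM} does not
depend on this step.
\end{remark}

\subsection{Complete observations}\label{complete}

Let $\EEE_h$, $\widehat\EEE_h$ and $\EEE_{h,n,H_n}$ be the experiments, indexed
by $[0,\infty)^4$, of observing $(G,h)$, $(\widehat G,\hat h)$ and
$(G_n(k),h_n(k))_{0\le k\le n}$. Define the exceptional sets
\[
\Theta_e=\{\theta:\beta=\alpha h_0\},\qquad
\Theta_{e,n}=\{\theta:\beta=n(1-\e^{-\alpha/n})h_0\}.
\]
The following points of $[0,\infty]^4$ record what can be learned about
$\theta$ without and with a jump. An entry $\infty$ marks an unknown
coordinate.
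\[
\begin{array}{l|ll}
 & s_0(\theta) & s_1(\theta)\\ \hline
\theta\notin\Theta_e & (h_0,\beta,\alpha,\infty) & \theta\\
\theta\in\Theta_e,\ h_0>0,\ \lambda>0 & (h_0,\infty,\infty,\infty) & \theta\\
\theta\in\Theta_e,\ h_0>0,\ \lambda=0 & (h_0,\infty,\infty,\infty)
 & (h_0,\infty,\infty,0)\\
\theta\in\Theta_e,\ h_0=0 & (0,\infty,\infty,\infty) & (0,\infty,\infty,\infty)
\end{array}
\]
Let $\FFF$ be the experiment with laws
$\e^{-\gamma}\varepsilon_{s_0(\theta)}+(1-\e^{-\gamma})\varepsilon_{s_1(\theta)}$.
Define $\FFF_n$ in the same way, using $\Theta_{e,n}$. The following is the
content of \cite[Propositions 2.1 and 2.2]{BM}.

\begin{proposition}\label{full}
Assume only that $np_n\to\gamma\in(0,\infty)$ and $Q(\{0\})=Q_n(\{0\})=0$.
Then $\EEE_h$ and $\widehat\EEE_h$ are equivalent to $\FFF$, and
$\EEE_{h,n,H_n^{(0)}}$ converges strongly to $\FFF$. For
$H_n=H_n^{\rm(KV)}$ and $H_n=H_n^{\rm(M)}$, we have
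$\Delta(\EEE_{h,n,H_n},\FFF_n)\to0$.
\end{proposition}

The experiments $\FFF$ and $\FFF_n$ agree outside $\Theta_e\cup\Theta_{e,n}$.
Hence, away from the exceptional sets, all three parametrizations give strong
convergence to COGARCH.

\section{Conclusion}\label{concl}

The limit experiment of randomly thinned GARCH under $H_n^{(0)}$ is COGARCH,
whether or not the volatility is observed. The sampling scheme affects only
the uniformity of the convergence. For unobserved volatility, under the
conditions of Theorem \ref{strong}, procedures are easy to transfer: place each
GARCH increment at a uniform time in its grid cell, and treat the result as a
COGARCH path. Our arguments use the finiteness of the number of jumps, and they
do not cover driving processes of infinite activity.

\section{Proof of Theorem \ref{strong}}\label{pf1}

We first drive GARCH by the Poisson measure $N$. We then compare it with
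COGARCH, one jump at a time.

\subsection{Proof of Theorem \ref{strong} (part I)}\label{poisson}

This part uses only \eqref{ass}. Given points $(t_l,z_l)$ with
$0<t_1<\dots<t_m<1$, put $k_l=\lceil nt_l\rceil$. Let $v_{n,l}(\theta,t,x)$ be
the right-hand side of \eqref{w} if the $k_l$ are distinct, and
$v_l(\theta,t,x)$ otherwise. Form the step function whose jump at $t_l$ is
given recursively by $x_l=v_{n,l}(\theta,t,x)^{1/2}z_l$. Applied to
\[
N_n=\sum_{k=1}^nB_{n,k}\,\varepsilon_{((k-U_k)/n,\ \zeta_{n,k})},
\]
this rule produces $\widetilde G_n$. Let $G_n'$ be the result of applying it
to $N$.

Both $N_n$ and $N$ have independent restrictions to the $n$ grid cells. Within
one cell, we pass from $N_n$ to $N$ in three steps. We change the mark law from
$Q_n$ to $Q$, the law of the number of points from Bernoulli$(p_n)$ to
Poisson$(p_n)$, and its mean from $p_n$ to $\gamma/n$. In total variation,
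these steps cost at most $p_n\|Q_n-Q\|$, $p_n^2$ and $|p_n-\gamma/n|$. Summing
over the cells gives
\begin{equation}\label{pois}
\sup_\theta\|\LLL_\theta(\widetilde G_n)-\LLL_\theta(G_n')\|
\le np_n\|Q_n-Q\|+np_n^2+|np_n-\gamma|\to0 .
\end{equation}

\subsection{Proof of Theorem \ref{strong} (part II)}

If $h_0=\beta=0$, which can occur only in case (a), then $G_n'=G=0$. We may
therefore assume that $h_0+\beta>0$, so that all $v_l$ are positive.

Let $Q^{(r)}$ be the law of $r^{1/2}Z$ for $Z\sim Q$, and put
$\omega(r)=\|Q^{(r)}-Q\|\le1$. Since $Q\ll\ell$ and dilations act continuously
on $L^1(\ell)$, we have $\omega(r)\to0$ as $r\to1$.

Condition on $(m,t)$. Given the earlier jumps, the $l$th jump has law
$Q^{(v_l)}$ for $G$ and $Q^{(v_{n,l})}$ for $G_n'$. By scaling, these laws are
at distance $\omega(v_{n,l}/v_l)$. Interpolate between the two jump vectors by
generating the first $l$ jumps with $v$ and the remaining ones with $v_n$, for
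$l=0,\dots,m$. The vectors numbered $l-1$ and $l$ differ only in the rule for
the $l$th jump, and their earlier jumps are distributed as those of $G$. The
triangle inequality therefore gives
\begin{equation}\label{chain}
\|\LLL_\theta(G_n')-\LLL_\theta(G)\|
\le E\sum_{l=1}^m\omega\Bigl(\frac{v_{n,l}(\theta,t,X)}{v_l(\theta,t,X)}\Bigr).
\end{equation}
The sum is at most $m$, and $Em=\gamma$. By dominated convergence, it suffices
to show that, for each realization of $N$, the ratios in \eqref{chain} tend to
one uniformly in $\theta$. Fix a realization, and take $n$ so large that the
$k_l$ are distinct.

\emph{Case} (a). We obtain $v_{n,l}$ from \eqref{v} by rounding each $t_j$ up
to $k_j/n$. Each exponential changes by a factor in
$[\e^{-\alpha/n},\e^{\alpha/n}]$. Since $b_\alpha$ is increasing and concave
with $b_\alpha(0)=0$, the term $b_\alpha(t_l)$ changes by a factor in
$[1,1+1/(nt_1)]$. All terms in \eqref{v} are non-negative, so
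\[
|\log(v_{n,l}/v_l)|\le(\alpha+1/t_1)/n .
\]
This tends to zero uniformly on $\Theta$.

\emph{Case} (b). Here $n\log\alpha_n\to-\alpha$ uniformly on $\Theta$. Hence
$\alpha_n^i-\e^{-\alpha i/n}\to0$ uniformly in $\theta$ and $0\le i\le n$. It
follows that the constant term and the coefficients of $x_j^2$ in \eqref{w}
converge uniformly to those in \eqref{v}. With $S_l=1+\sum_{j<l}X_j^2$, we thus
have
\[
|v_{n,l}-v_l|\le\eta_nS_l,\qquad c\le v_l\le CS_l,
\]
where $\eta_n\to0$ does not depend on $\theta$, $c=\inf_\Theta
h_0\e^{-\alpha}>0$ and $C=\sup_\Theta(h_0+\beta+\lambda)$. Since
$S_{l+1}=S_l+v_lZ_l^2\le S_l(1+CZ_l^2)$, we obtain
\[
|v_{n,l}/v_l-1|\le\frac{\eta_n}c\prod_{j=1}^m(1+CZ_j^2)\to0 .
\]

Together with \eqref{pois}, this proves \eqref{tv}, and hence the strong
convergence. In both cases $\alpha$ is bounded on $\Theta$, so \eqref{tv} also
holds for $H_n^{(0)}$. The triangle inequality and evaluation at the grid
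points then give \eqref{tv0}. \qed

\section{Proof of Theorem \ref{weak}}\label{pf2}

Without a density, $\omega$ need not be continuous at one. We use likelihood
ratios instead, for which continuity at almost every scale is enough.

\subsection{Proof of Theorem \ref{weak} (part I)}\label{reduce}

If $Q=\varepsilon_0$, then $G=0$ and
$P_\theta(G_n\ne0)\le np_n\|Q_n-Q\|\to0$, which proves the theorem. Otherwise,
discard the zero marks. That is, condition $Q_n$ and $Q$ on $\RR\setminus\{0\}$,
and multiply $p_n$ and $\gamma$ by the respective probabilities of this set.
This changes neither $G_n$ nor $G$, and it preserves \eqref{ass}. So we may
assume that $Q(\{0\})=0$.

By \eqref{pois}, we may replace $G_n$ with $G_n'$. Fix $\theta_0$ and $\theta$.
Let $L_n$ and $L$ be the likelihood ratios of $\theta$ with respect to
$\theta_0$ for $G_n'$ and $G$, evaluated at the paths generated from $N$ under
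$\theta_0$. By the criterion in the Appendix, it suffices to prove that
$L_n\to L$ in probability.

In both experiments, a parameter with $h_0=\beta=0$ gives the zero path. Any
other parameter gives that path exactly when $m=0$. So $L_n=L$ if $\theta$ or
$\theta_0$ is of the first kind, and we may assume that neither is.

Let $f(r,\cdot)$ be the $Q$-density of the part of $Q^{(r)}$ that is absolutely
continuous with respect to $Q$. We choose $f$ jointly measurable, for instance
by differentiating along dyadic intervals. Given $t$ and $z$, define $x$
recursively by $x_j=v_j(\theta_0,t,x)^{1/2}z_j$, and put
\[
\rho_l(t,z)=v_l(\theta,t,x)/v_l(\theta_0,t,x).
\]
This depends on $z$ only through $z_1,\dots,z_{l-1}$. The law of $(m,t)$ does
not depend on the parameter. Multiplying the conditional likelihood ratios of
the jumps therefore gives
\begin{equation}\label{lr}
L=\prod_{l=1}^mf\bigl(\rho_l(t,Z),Z_l\bigr),\qquad
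L_n=\prod_{l=1}^mf\bigl(\rho_l(t^{(n)},Z),Z_l\bigr).
\end{equation}
Here $t^{(n)}=(\lceil nt_j\rceil/n)_j$ if these coordinates are distinct, and
$t^{(n)}=t$ otherwise. In either case, $t^{(n)}\to t$.

\subsection{Statement and proof of Lemma \ref{ae}}

The treatment of the singular part below adapts the classical fact that a
singular measure is orthogonal to almost all of its translates; compare Wiener
and Young \cite{WY}.

\begin{lemma}\label{ae}
Let $Q(\{0\})=0$. There is a Lebesgue null set $D\subset(0,\infty)$ such that,
for every $r\in(0,\infty)\setminus D$, we have $f(r',\cdot)\to f(r,\cdot)$ in
$Q$-probability as $r'\to r$.
\end{lemma}

\begin{proof}
Write $Q=g\ell+Q_s$ with $Q_s\perp\ell$. For $g\ell$-almost every $z$, we have
$f(r,z)=r^{-1/2}g(r^{-1/2}z)/g(z)$. As an element of $L^1(g\ell)$, this is
continuous in $r$.

For the singular part, choose compact Lebesgue null sets $K_i$ with
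$Q_s(\RR\setminus K_i)\to0$. For each $z\ne0$, the set
$\{r:r^{1/2}z\in K_i\}$ is null. By Fubini's theorem, $Q^{(r)}(K_i)=0$ for all
$i$ and all $r$ outside a null set $D$. For such an $r$, $f(r,\cdot)$ vanishes
$Q$-almost everywhere on $K_i$. Also, $Q^{(r')}\to Q^{(r)}$ weakly as
$r'\to r$, and $K_i$ is closed. Hence
\[
\int_{K_i}f(r',z)\,Q(\mathrm dz)\le Q^{(r')}(K_i)\to0 .
\]
Letting $i\to\infty$ gives convergence in $Q_s$-measure.
\end{proof}

\subsection{Proof of Theorem \ref{weak} (part II)}

Fix $m$, $l\le m$ and $z_1,\dots,z_{l-1}$. By \eqref{v}, the function
$t\mapsto\rho_l(t,z)$ is positive and real analytic on the connected open set
$\{0<t_1<\dots<t_m<1\}$. We claim that, for almost every $t$,
\begin{equation}\label{factor}
f\bigl(\rho_l(t^{(n)},z),\cdot\bigr)\to f\bigl(\rho_l(t,z),\cdot\bigr)
\quad\text{in $Q$-probability}.
\end{equation}
This is clear if the function is constant. Otherwise, its gradient is non-zero
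almost everywhere, because a real analytic function on a connected open set
either vanishes identically or has a null zero set \cite{Mi}. Near a point with
non-zero gradient, $\rho_l$ can be used as a coordinate. Hence
$\{t:\rho_l(t,z)\in D\}$ is null, and Lemma \ref{ae} gives \eqref{factor}.

Given $m$, the vector $t$ has a Lebesgue density, and $t$,
$(Z_1,\dots,Z_{l-1})$ and $Z_l$ are independent. By \eqref{factor}, Fubini's
theorem and dominated convergence, each factor of $L_n$ in \eqref{lr} converges
in probability to the corresponding factor of $L$. Since $m$ is finite,
$L_n\to L$ in probability. \qed

\section{Proof of Theorem \ref{neg}}\label{pf3}

(i) Call the two parameters $\theta_0$ and $\theta_1$, in the order listed. By
\eqref{v}, a jump at clock time $\tau$ is uniform on $[1,2]$ under $\theta_0$,
and uniform on $[2^{-\tau},2^{1-\tau}]$ under $\theta_1$. These two laws have
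common mass $2^{1-\tau}-1$.

The last jump of MCOGARCH always has clock time $m/m=1$, so it identifies the
parameter. Thus
\[
\|\LLL_{\theta_0}(\widehat G)-\LLL_{\theta_1}(\widehat G)\|\ge1-\e^{-\gamma}.
\]
For GARCH, the outcomes with at most one active index show that
\[
1-\|\LLL_{\theta_0}(G_n)-\LLL_{\theta_1}(G_n)\|
\ge(1-p_n)^n+p_n(1-p_n)^{n-1}\sum_{k=1}^n(2^{1-k/n}-1).
\]
The right-hand side tends to $\e^{-\gamma}+\gamma\e^{-\gamma}(1/\log2-1)$.
Markov kernels do not increase total variation, so
\[
\|\LLL_{\theta_0}(\widehat G)-\LLL_{\theta_1}(\widehat G)\|
\le\|\LLL_{\theta_0}(G_n)-\LLL_{\theta_1}(G_n)\|
+2\delta\bigl(\EEE_{n,H_n^{(0)}}(\Theta),\widehat\EEE(\Theta)\bigr).
\]
Combining the three displays proves (i).

\medskip\noindent
(ii) and (iii). As in Section \ref{reduce}, we may assume that $Q(\{0\})=0$.
Let $d_n$ be the supremum of $\delta(\EEE_{n,H_n^{(0)}}(\Theta),\EEE(\Theta))$
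over all finite subsets $\Theta$ of the parameter space in question. By Theorem
\ref{weak}, a strong limit would be equivalent to $\EEE$ on every finite
subset, and this would force $d_n\to0$. We show that
$\liminf d_n\ge\gamma\e^{-\gamma}$.

Fix $n$, an integer $M\ge1$ and $s>0$. Consider the problem of guessing a
parameter drawn uniformly from
\[
\theta_{ij}=(\e^{2si},\,0,\,2snj,\,0),\qquad 1\le i,j\le M .
\]
If COGARCH has a jump, then its first jump satisfies
\[
s^{-1}\log|X_1|=i-jnt_1+s^{-1}\log|Z_1| .
\]
Almost surely $t_1$ is irrational, so the $M^2$ numbers $i-jnt_1$ are distinct.
Guess the pair for which this number is closest to $s^{-1}\log|X_1|$. In (ii),
the probability of a jump and a correct guess tends to $1-\e^{-\gamma}$ as
$s\to\infty$. In (iii), it equals $1-\e^{-\gamma}$ for every $s$, and we take
$s$ so small that all $\theta_{ij}$ lie in the given compact set.

For GARCH, condition on the set of active indices. If this set is $\{k\}$, the
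law of the data depends on $(i,j)$ only through $i-jk$, which takes at most
$(n+1)M$ values. If it is empty, there is only one law. Among parameters with
the same law, the success probabilities of any rule sum to at most one. Hence
the overall success probability is at most
\[
P\Bigl(\sum_kB_{n,k}\ge2\Bigr)+\frac{n+1}M .
\]
The deficiency is at least the difference between the best success
probabilities in the two experiments. Letting $M\to\infty$, we obtain
\[
d_n\ge1-\e^{-\gamma}-P\Bigl(\sum_kB_{n,k}\ge2\Bigr).
\]
The right-hand side tends to $\gamma\e^{-\gamma}$. \qed

\section{Proof of Proposition \ref{full}}\label{pf4}

We follow the idea of \cite[Section 7]{BM}, which is to read off the
identifiable coordinates and then simulate the rest. All five models can be
treated together.

Call $\theta$ \emph{exceptional} if the volatility stays constant in the
absence of jumps. This means $\theta\in\Theta_{e,n}$ for $H_n^{\rm(KV)}$ and
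$H_n^{\rm(M)}$, and $\theta\in\Theta_e$ in the other three models. Define $s_0$
and $s_1$ accordingly. Let $A_0$ be the event that there is no non-zero
innovation. In continuous time, let $A_1$ be its complement. In discrete time,
take $n\ge4$, and let $A_1$ be the event that the first active index $k$ lies
in $[3,n-1]$ and $k+1$ is inactive. The quantity
\[
\eta=|P(A_0)-\e^{-\gamma}|+|P(A_1)-(1-\e^{-\gamma})|
\]
is zero in continuous time, and tends to zero in discrete time.

\emph{There is a statistic that equals $s_i(\theta)$ on $A_i$, for $i=0,1$.}
The volatility vanishes identically precisely in the last row of the table in
Section \ref{complete}. In the other rows it is positive after time zero, so
the non-zero innovations are visible on $A_0\cup A_1$. In particular, the clock
of MCOGARCH is observed and can be undone. Between jumps, we observe the drift
$y\mapsto\beta-\alpha y$, or the one-step map $y\mapsto\beta_n+\alpha_ny$, at
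each level $y$ that the volatility visits. These maps are affine, so two
distinct levels determine them.

If $\theta$ is not exceptional, two such levels are visited before the first
jump. If $\theta$ is exceptional, the volatility rests at $h_0$ until the first
jump, which supplies a second level exactly when $\lambda>0$. In both cases the
first jump reveals $\lambda$ or $\lambda_n$, by \eqref{cog} or \eqref{garch}.
Finally, the initial volatility is observed, and each of the three maps $H_n$
has a continuous inverse on its range. This gives the required measurable
statistic.

\emph{There is a kernel that takes $s_i(\theta)$ to the law of the data under
$\theta$, given $A_i$.} Given $s\in[0,\infty]^4$, replace each infinite entry
by zero, and simulate the model with the resulting parameter. Condition on
$A_0$ if the last entry of $s$ is infinite, and on $A_1$ otherwise. This gives
the right law, because the replaced entries do not affect it. Indeed,
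$\lambda$ plays no role on $A_0$, and whenever $\beta$ and $\alpha$ are
replaced, the volatility is identically $h_0$.

The statistic and the kernel each reproduce the target law up to an error of at
most $\eta$ in total variation, for every $\theta$. Hence both deficiencies are
at most $\eta$. \qed

\section*{Appendix}

We use the following standard notions; see Le Cam \cite{LC} and Strasser
\cite{St}. For experiments $\EEE_i=(P_{i,\theta})_{\theta\in\Theta}$, $i=1,2$,
put
\[
\delta(\EEE_1,\EEE_2)=\inf_K\sup_{\theta\in\Theta}
\|KP_{1,\theta}-P_{2,\theta}\|,\qquad
\Delta(\EEE_1,\EEE_2)=\max\{\delta(\EEE_1,\EEE_2),\delta(\EEE_2,\EEE_1)\},
\]
where $K$ ranges over Markov kernels. Then $\Delta$ is a pseudo-metric, and it
does not increase when $\Theta$ is restricted. Allowing Le Cam's more general
transitions can only decrease $\delta$, and it makes no difference for finite
$\Theta$ and standard Borel sample spaces. All our lower bounds use finite
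parameter sets, so our results hold under either convention.

Two experiments are \emph{equivalent} if their distance is zero. A sequence
$\EEE_n$ converges \emph{strongly} to $\EEE$ if $\Delta(\EEE_n,\EEE)\to0$. It
converges \emph{weakly} if this holds on every finite subset of $\Theta$.

The likelihood ratio $\mathrm dP_\theta/\mathrm dP_{\theta_0}$ is the density
of the part of $P_\theta$ that is absolutely continuous with respect to
$P_{\theta_0}$. Weak convergence holds if and only if, for every finite
$I\subseteq\Theta$ and every $\theta_0\in I$, the law of
$(\mathrm dP_{n,\theta}/\mathrm dP_{n,\theta_0})_{\theta\in I}$ under
$P_{n,\theta_0}$ converges weakly to that of
$(\mathrm dP_\theta/\mathrm dP_{\theta_0})_{\theta\in I}$ under $P_{\theta_0}$
\cite[Section 60]{St}.

\end{document}
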